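\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\widehat W_2}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title{The Hele-Shaw tumor growth model as a gradient flow:\\
a short proof without geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Di Marino and Chizat
that identifies a Hele-Shaw model of tumor growth with a gradient flow for the
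optimal transport-growth (Hellinger--Kantorovich) metric. The original proof
regularizes the transport cost and relies on a geodesic convexity theorem,
proved later by Liero, Mielke and Savar\'e. We need neither. A truncation
provides Lipschitz potentials for the singular cost itself, and the evolution
variational inequality is reduced to the arithmetic--geometric mean inequality
for $d+2$ numbers. The argument also gives existence on every bounded open set,
and uniqueness on extension domains that need not be convex.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

A tumor whose cells multiply under a hard congestion constraint can be
described, following Perthame, Quir\'os and V\'azquez \cite{PQV}, by a density
$\rho$ and a pressure $p$. For a growth rate that decreases linearly with the
pressure and vanishes at $\lambda>0$, the system is
\begin{equation}\label{eq:PDE}
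\begin{cases}
\partial_t\rho-\nabla\cdot(\rho\nabla p)=4(\lambda-p)_+\,\rho,\\
p(1-\rho)=0,\qquad 0\le\rho\le1,\\
\rho(0,\cdot)=\rho_0,
\end{cases}
\end{equation}
with no flux through the boundary of a bounded open set $\Omega\subset\R^d$.
Di Marino and Chizat \cite{DC} proved that \eqref{eq:PDE} is the gradient flow,
for the transport-growth metric $\W$, of
\[
G(\rho)=\begin{cases}-\lambda\, m(\rho)&\text{if }\rho\in K,\\
+\infty&\text{otherwise,}\end{cases}
\qquad K=\{\rho\in L^\infty(\Omega):0\le\rho\le1\},
\]
where $m(\rho)$ is the total mass and densities are identified with measures.

Their proof approximates the singular cost that defines $\W$ by Lipschitz
costs, and passes to the limit in plans, potentials and gradients of
potentials. It also uses, both for existence and for uniqueness, that density
bounds propagate along $\W$-geodesics. This fact is quoted in \cite{DC}. It
was proved in \cite{LMS23}, through a second order analysis of the
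Hamilton--Jacobi flow. Our purpose is to prove the theorem directly from the
dual formula for $\W$. The simplifications are the following:
\begin{itemize}
\item the cost is never regularized, since the dual problems we meet have
Lipschitz solutions;
\item the relation $p(1-\rho)=0$ passes to the limit by Rellich's theorem, with
no comparison between $\W$ and a negative Sobolev norm;
\item geodesic convexity is replaced by a pointwise inequality for one
potential, and no formula for the derivative of $\W^2$ along a curve is needed.
\end{itemize}

\subsection{Background and main result}

Let $X=\overline\Omega$ and $k(z)=\cos^2(\min\{|z|,\pi/2\})$, and let
$c=-\log k$. For finite nonnegative measures $\rho,\mu$ on $X$, the metric is
defined by
\[
\W^2(\rho,\mu)=\min_{\gamma\in\mathcal M_+(X\times X)}
\Big\{\int c(x-y)\,d\gamma+\mathcal H(\gamma_1|\rho)+\mathcal H(\gamma_2|\mu)\Big\}.
\]
Here $\gamma_1,\gamma_2$ are the marginals of $\gamma$,
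$\mathcal H(g\mu|\mu)=\int(g\log g-g+1)\,d\mu$, and $\mathcal H(\nu|\mu)=+\infty$
if $\nu\not\ll\mu$. For measures on $\Omega$, replacing $X$ by $\Omega$ does not
change the value. We use only the following basic facts about $\W$, whose
analogues are also the starting point of \cite{DC}.

\begin{proposition}[{\cite[Theorems 6.3, 7.15 and 7.20]{LMS18}}]\label{prop:metric}
$\W$ is a distance on $\mathcal M_+(X)$ that metrizes weak convergence, and
\begin{equation}\label{eq:dual}
\W^2(\rho,\mu)=\sup_{(u,v)\in\A}\Big\{\int(1-u)\,d\rho+\int(1-v)\,d\mu\Big\},
\end{equation}
where $\A$ is the convex set of pairs of strictly positive functions in $C(X)$
such that $u(x)v(y)\ge k(x-y)$ for all $x,y\in X$.
\end{proposition}

In particular $K$ is compact for $\W$, and on $K$ convergence for $\W$ is weak
convergence in $L^2(\Omega)$.

\begin{definition}[Minimizing movements]
Given $\rho_0\in K$ and $\tau>0$, set $\rho_0^\tau=\rho_0$ and choose
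\begin{equation}\label{eq:scheme}
\rho^\tau_{n+1}\in\operatorname*{argmin}_{\sigma}
\Big\{G(\sigma)+\frac1{2\tau}\W^2(\sigma,\rho_n^\tau)\Big\}.
\end{equation}
Put $\rho^\tau(t)=\rho_n^\tau$ for $t\in[n\tau,(n+1)\tau)$. A \emph{minimizing
movement} is a pointwise $\W$-limit of such curves along a sequence
$\tau_i\to0$.
\end{definition}

\begin{definition}[Solutions]
A \emph{solution} of \eqref{eq:PDE} on $[0,T]$ is a curve $t\mapsto\rho_t\in K$,
together with $p\in L^2(0,T;H^1(\Omega))$, such that $p(1-\rho)=0$ a.e.\ and,
for all $f\in C_c^\infty(\R^d)$ and $t\in[0,T]$,
\begin{equation}\label{eq:weak}
\int_\Omega f(\rho_t-\rho_0)
=\int_0^t\!\!\int_\Omega\big(4(\lambda-p_s)_+f-\nabla p_s\cdot\nabla f\big)\rho_s\,dx\,ds.
\end{equation}
\end{definition}

\begin{definition}[EVI]
An absolutely continuous curve $\rho:[0,T]\to(K,\W)$ is an
$\mathrm{EVI}_{(-2\lambda)}$ solution of the gradient flow of $G$ if, for every
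$\mu\in K$ and a.e.\ $t$,
\begin{equation}\label{eq:EVI}
\frac12\frac{d}{dt}\W^2(\rho_t,\mu)\le G(\mu)-G(\rho_t)+\lambda\W^2(\rho_t,\mu).
\end{equation}
\end{definition}

\begin{maintheorem}
Let $\Omega\subset\R^d$ be bounded and open, $\rho_0\in K$ and $T>0$.
\begin{itemize}
\item[(i)] Minimizing movements starting from $\rho_0$ exist. Each of them solves
\eqref{eq:PDE} on $[0,T]$, with a pressure $p\in L^2(0,T;H^1(\Omega))$ such that
$0\le p\le\lambda$.
\item[(ii)] If $\Omega$ is an $H^1$-extension domain, all solutions of
\eqref{eq:PDE} have the same density.
\item[(iii)] If $\Omega$ is convex, every solution of \eqref{eq:PDE} is Lipschitz
for $\W$ and is an $\mathrm{EVI}_{(-2\lambda)}$ solution of the gradient flow of $G$.
\end{itemize}
\end{maintheorem}

The three parts are Propositions \ref{prop:existence}, \ref{prop:uniqueness}
and \ref{prop:EVI}. Bounded convex open sets are extension domains, so this
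contains the main theorem of \cite{DC}, where (i) is stated for extension
domains and (ii) for convex ones.

\begin{remark}
We do not assume a sign or a bound for the pressure of a solution. Uniqueness
has to refer to the density: if $\rho\equiv1$, every constant $p\ge\lambda$ is a
valid pressure.
\end{remark}

\subsection{Short informal derivation}

This paragraph only explains the plan for (iii). Let $L=4-\Delta$, with Neumann
conditions. When $p\le\lambda$ the equation reads
$\partial_t\rho=4\lambda\rho-Lp$. Since $\rho$ increases in time, integration gives
\[
e^{4\lambda(t-s)}\rho_s=\rho_t+Lw,\qquad w\ge0,\qquad w(1-\rho_t)=0.
\]
Let $(u,v)$ be optimal in \eqref{eq:dual} for $\rho_t$ and some $\mu\in K$. Using
the same pair for $\rho_t+Lw$, we find
\[
\W^2(\rho_t+Lw,\mu)\ge\W^2(\rho_t,\mu)+\int w\,L(1-u).
\]
Where $\rho_t=1$, the bound $\mu\le1$ gives a lower bound on the Jacobian of the
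optimal map, and this forces $L(1-u)\ge0$. Hence $\rho_t$ is at least as close
to $\mu$ as $e^{4\lambda(t-s)}\rho_s$ is. The effect on $\W$ of multiplying a
measure by a constant is explicit, and \eqref{eq:EVI} follows.

\subsection{Related work}

The metric $\W$ was introduced in \cite{CPSV,KMV,LMS18}. Its minimizing
movements have been studied for reaction-diffusion equations in \cite{Fl}, and
a splitting scheme for tumor growth in \cite{GLM}. General constructions of EVI
flows for $\W$ are given in \cite{LM22,La}. They take geodesic semiconvexity of
the energy as an input, and this is supplied by \cite{LMS23}.

The closest work is of course \cite{DC}, and our comparisons refer to its arXiv
version. We keep its strategy for existence, which goes back to \cite{MRS}:
read the pressure off a dual potential, and derive an approximate weak
formulation by Taylor expansion. The inequality of Lemma \ref{lem:key} is also
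central in \cite{DC}, and its Wasserstein version is \cite[Lemma 2.1]{DM}. Both
papers deduce it from density bounds along geodesics. We prove it directly, and
only for densities bounded from below, which turns out to be enough.

Several other ideas are borrowed. Obtaining the optimal map by differentiating
the dual problem is Gangbo's method \cite{Ga}; the resulting formulas for $\W$
are known \cite{DC,LMS23}. Dual formulations of a minimizing movement step are
used in \cite{JKT}. Combining a Jacobian equation with Alexandrov's theorem and
the arithmetic--geometric mean inequality is classical in optimal transport,
see \cite{Mc}, and the Wasserstein analogue of our computation is well known.
Integrating the pressure in time is the Baiocchi transform, applied to Hele-Shaw
flow in \cite{EJ} and to tumor growth in \cite{MPQ}. Monotonicity in time and
uniqueness for the problem on $\R^d$ are in \cite{PQV}. The scaling identity
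\eqref{eq:scaling} is from \cite{LM19}. The contribution of this paper is the
truncation argument that gives regular potentials, the direct proof of
Lemma \ref{lem:key}, and the reduction of the EVI to \eqref{eq:closer}.

\subsection{Organization of the paper}

Section \ref{sec:proof} contains the whole proof. Besides
Proposition \ref{prop:metric} and textbook real analysis, it uses the minimax
theorem and Alexandrov's theorem, which are stated in the Appendix.

\section{Proof of the main result}\label{sec:proof}

Unless stated otherwise, integrals are over $\Omega$ with respect to Lebesgue
measure. We write
\[
\langle f,g\rangle=\int(\nabla f\cdot\nabla g+4fg),\qquad
H^1_\rho=\{w\in H^1(\Omega):w\ge0,\ w(1-\rho)=0\text{ a.e.}\}.
\]
The gradient of a Sobolev function vanishes a.e.\ on each of its level sets.
Thus $p(1-\rho)=0$ implies both $\rho p=p$ and $\rho\nabla p=\nabla p$.

\subsection{Entropy-transport potentials}

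For a strictly positive $v\in C(X)$ define
\[
v^*(x)=\max_{y\in X}\frac{k(x-y)}{v(y)},\qquad x\in\R^d.
\]
Then $(u,v)\in\A$ is equivalent to $u\ge v^*$ on $X$, and also to $v\ge u^*$ on
$X$. The choice $y=x$ gives $v^*\ge1/v$ on $X$. The function $k$ is $C^{1,1}$,
with $0\le k\le1$, $|\nabla k|\le1$ and $D^2k\ge-2I$. Therefore
\begin{equation}\label{eq:reg}
v\ge1/M\quad\Longrightarrow\quad
v^*\le M,\quad v^*\text{ is $M$-Lipschitz},\quad v^*+M|x|^2\text{ is convex}.
\end{equation}

\begin{lemma}[Truncation and compactness]\label{lem:trunc}\leavevmode
\begin{itemize}
\item[(i)] Let $(u,v)\in\A$ and $M>0$. Then
$(\tilde u,\tilde v)=(\min\{u,M\},\max\{v,1/M\})$ belongs to $\A$, and
$\tilde v-v\le M^{-2}(u-\tilde u)$.
\item[(ii)] Let $J:\A\to\R$ be nonincreasing in $u$ and in $v$, and continuous
for uniform convergence. Let $0<a\le b$. Among the pairs with $a\le u\le b$, the
functional $J$ has a maximizer such that $u=v^*$ and $v\ge1/b$.
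\end{itemize}
\end{lemma}

\begin{proof}
(i) The product $\tilde u(x)\tilde v(y)$ is at least $u(x)v(y)$ if $u(x)\le M$,
and at least $1$ otherwise. At a point where $v<1/M$, the inequality $uv\ge1$
gives $u>M$ and $1/M-v\le1/M-1/u\le(u-M)/M^2$.

(ii) Replace each term $(u_n,v_n)$ of a maximizing sequence by the smaller pair
$(u_n^{**},u_n^*)\in\A$. On $X$ we have $1/b\le u_n^*\le1/a$ and
$a\le u_n^{**}\le b$, so these pairs are equi-Lipschitz by \eqref{eq:reg}. A
subsequence converges uniformly, and the relation $u=v^*$ passes to the limit.
\end{proof}

The cost $c$ is smooth on $\{|z|<\pi/2\}$. Its gradient
$\nabla c(z)=2\tan|z|\,z/|z|$ is a diffeomorphism from this ball onto $\R^d$.

\begin{lemma}[The optimal map]\label{lem:map}
Let $\rho,\mu\in K$ and let $(u,v)$ be optimal in \eqref{eq:dual}, with $u=v^*$.
At every $x\in\Omega$ where $u$ is differentiable, the maximum defining $v^*(x)$
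is attained at a single point $S(x)\in X$. It satisfies $r:=|S(x)-x|<\pi/2$ and
\begin{equation}\label{eq:S}
\nabla\log u(x)=\nabla c(S(x)-x),\qquad u(x)\,v(S(x))=\cos^2r.
\end{equation}
Moreover, with $\alpha=u^2+\frac14|\nabla u|^2=u^2\sec^2r$,
\begin{equation}\label{eq:push}
S_\#(\alpha\rho)=\mu,\qquad
\W^2(\rho,\mu)=\int\Big((1-u)^2+\tfrac14|\nabla u|^2\Big)\rho.
\end{equation}
\end{lemma}

\begin{proof}
Let $y$ be a maximum point. Since $u(x)>0$, we have $|y-x|<\pi/2$. The function
$\log u+c(y-\cdot)$ has a local minimum at $x$, so
$\nabla\log u(x)=\nabla c(y-x)$. This determines $y$ and proves \eqref{eq:S}. It
also gives $|\nabla u|=2u\tan r$, hence the two expressions for $\alpha$ agree.

Fix $\eta\in C(X)$, put $v_s=ve^{s\eta}$, and let $y_s$ be a maximum point for
$v_s^*(x)$. Then
\[
u(x)e^{-s\eta(S(x))}\le v_s^*(x)\le u(x)e^{-s\eta(y_s)},
\]
and $y_s\to S(x)$ as $s\to0$, by uniqueness of $S(x)$. So the quotients
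$(v_s^*-u)/s$ are uniformly bounded and converge a.e.\ to $-\eta(S)u$. By
optimality, $s\mapsto\int v_s^*\rho+\int v_s\mu$ is minimal at $s=0$, whence
\[
\int\eta(S)\,u\rho=\int\eta\,v\mu .
\]
Since $u/v(S)=\alpha$, the choice $\eta=f/v$ with $f\in C(X)$ gives
$S_\#(\alpha\rho)=\mu$. The choice $\eta=1$ gives $\int v\mu=\int u\rho$. Thus
$\W^2(\rho,\mu)=\int(1-u)\rho+\int(1-v)\mu=\int(1-2u+\alpha)\rho$.
\end{proof}

\subsection{One step of the scheme}

Minimizers in \eqref{eq:scheme} exist, since $K$ is compact and the functional
is continuous on $K$.

\begin{lemma}\label{lem:step}
Let $\mu\in K$ and $4\lambda\tau\le1$, and let $\rho$ minimize
$G+\frac1{2\tau}\W^2(\cdot,\mu)$. There is $p\in H^1_\rho$ with $p\le\lambda$ and
$\tau^2\int|\nabla p|^2\le\W^2(\rho,\mu)$, such that for all $f\in C_c^\infty(\R^d)$
\begin{equation}\label{eq:step}
\Big|\int f(\rho-\mu)-\tau\Big(4\lambda\int f\rho-\langle p,f\rangle\Big)\Big|
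\le C\|f\|_{C^2}\,\W^2(\rho,\mu),
\end{equation}
where $C$ depends only on $d$.
\end{lemma}

\begin{proof}
Let $\theta=1-2\lambda\tau\in[\frac12,1)$. For $\sigma\in K$ and $(u,v)\in\A$ set
\[
\Lambda(\sigma;u,v)=\int(\theta-u)\sigma+\int(1-v)\mu .
\]
By \eqref{eq:dual}, $\rho$ minimizes
$\sup_\A\Lambda(\sigma;\cdot)=\W^2(\sigma,\mu)-2\lambda\tau\,m(\sigma)$ over $K$.
By the minimax theorem (Theorem \ref{thm:minimax}, with the weak $L^2$ topology
on $K$), the minimal value equals the supremum over $\A$ of
\[
J(u,v)=\min_{\sigma\in K}\Lambda(\sigma;u,v)=\int(1-v)\mu-\int(u-\theta)_+ .
\]
Replacing $u$ by $\max\{u,\theta\}$ does not change $J$. The truncation of
Lemma \ref{lem:trunc}(i) with $M=1$ does not decrease $J$: it gains
$\int(u-\tilde u)$, and it loses $\int(\tilde v-v)\mu\le\int(u-\tilde u)$. By
Lemma \ref{lem:trunc}(ii), the supremum is therefore attained at a pair with
$\theta\le u\le1$ and $u=v^*$. For this pair,
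\[
J(u,v)\le\Lambda(\rho;u,v)\le\sup_\A\Lambda(\rho;\cdot)=J(u,v).
\]
Equality in the first inequality means $(u-\theta)(1-\rho)=0$. Equality in the
second means that $(u,v)$ is optimal in \eqref{eq:dual}. Hence
$p=(u-\theta)/(2\tau)$ is in $H^1_\rho$, $p\le\lambda$, and Lemma \ref{lem:map} applies.

Put $\phi=1-u=2\tau(\lambda-p)$, $\xi=\frac12\nabla u=\tau\nabla p$ and
$E=\phi^2+|\xi|^2$. By \eqref{eq:push}, $\int E\rho=\W^2(\rho,\mu)$, which gives
the bound on $\nabla p$. Next,
\[
\alpha=1-2\phi+E,\qquad
S(x)-x=\arctan\Big(\frac{|\xi|}{1-\phi}\Big)\frac{\xi}{|\xi|}.
\]
As $0\le\phi\le\frac12$ and $|\arctan s-s|\le s^2$, we have $|S(x)-x|\le2|\xi|$
and $|S(x)-x-\xi|\le5E$. Taylor's formula then yields
\[
\big|\alpha f(S)-f-\xi\cdot\nabla f+2\phi f\big|\le C\|f\|_{C^2}E .
\]
Integrating against $\rho$ and using $\int\alpha f(S)\rho=\int f\mu$, we
obtain \eqref{eq:step}.
\end{proof}

\subsection{Convergence of minimizing movements}

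\begin{proposition}[Existence]\label{prop:existence}
Minimizing movements starting from $\rho_0\in K$ exist, and each of them solves
\eqref{eq:PDE} on $[0,T]$ with a pressure $0\le p\le\lambda$.
\end{proposition}

\begin{proof}
Let $4\lambda\tau\le1$. For $n\ge1$ let $p_n^\tau\in H^1_{\rho_n^\tau}$ be given by
Lemma \ref{lem:step}, set $p_0^\tau=0$, and interpolate in time as for
$\rho^\tau$. Comparing $\rho_n^\tau$ with $\rho_{n-1}^\tau$ in \eqref{eq:scheme}
and summing over $n$ gives
\[
\tau\int_0^\infty\!\!\int|\nabla p^\tau|^2
\le\sum_{n\ge1}\W^2(\rho_n^\tau,\rho_{n-1}^\tau)\le2\lambda\tau|\Omega| .
\]
So $p^\tau$ is bounded in $L^2(0,T;H^1(\Omega))$ for every $T$. Summing
\eqref{eq:step}, we get for $f\in C_c^\infty(\R^d)$ and $t\ge0$
\begin{equation}\label{eq:sum}
\int f(\rho^\tau(t)-\rho_0)
=\int_0^t\Big(4\lambda\int f\rho^\tau(s)-\langle p^\tau(s),f\rangle\Big)ds
+O(\sqrt\tau),
\end{equation}
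uniformly in $t$. Indeed, for $t\in[n\tau,(n+1)\tau)$ the sum gives the integral
over $[\tau,(n+1)\tau]$ up to $O(\tau)$, and by Cauchy--Schwarz an interval of
length $h$ contributes $O(h+\sqrt h)$.

The same bound shows that the time integrals in \eqref{eq:sum} are
equicontinuous in $t$. Apply the Arzel\`a--Ascoli theorem and a diagonal
argument to a countable family of test functions that is dense in $L^2(\Omega)$.
This gives a sequence $\tau_i\to0$ along which $\rho^{\tau_i}(t)$ converges weakly
for every $t\ge0$. Thus minimizing movements exist.

Now let $\rho=\lim\rho^{\tau_i}$ be any minimizing movement. Along a
subsequence, $p^{\tau_i}\rightharpoonup p$ in $L^2(0,T;H^1(\Omega))$, with
$0\le p\le\lambda$. The linear relation \eqref{eq:sum} becomes
\begin{equation}\label{eq:linear}
\int f(\rho_t-\rho_0)=\int_0^t\Big(4\lambda\int f\rho_s-\langle p_s,f\rangle\Big)ds .
\end{equation}
The embedding $L^2(\Omega)\subset H^{-1}(\Omega)$ is compact. So
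$\rho^{\tau_i}(t)\to\rho_t$ strongly in $H^{-1}(\Omega)$ for each $t$, and hence
in $L^2(0,T;H^{-1}(\Omega))$ by dominated convergence. For
$\chi\in C_c^\infty(\Omega)$ we have $\chi p^{\tau_i}\rightharpoonup\chi p$ in
$L^2(0,T;H^1_0(\Omega))$. Therefore
\[
\int_0^T\!\!\int\chi\,p(1-\rho)
=\lim_i\int_0^T\!\!\int\chi\,p^{\tau_i}(1-\rho^{\tau_i})=0 .
\]
As the integrand is nonnegative for $\chi\ge0$, this gives $p(1-\rho)=0$.
Together with $p\le\lambda$, it turns \eqref{eq:linear} into \eqref{eq:weak}.
\end{proof}

\subsection{Proof of uniqueness}

\begin{lemma}[Integrated pressure]\label{lem:w}
Let $\Omega$ be an $H^1$-extension domain and let $(\rho,p)$ solve
\eqref{eq:PDE}. For all $0\le s\le t\le T$ there is $w\in H^1_{\rho_t}$ such that
\begin{equation}\label{eq:w}
\int f\big(e^{4\lambda(t-s)}\rho_s-\rho_t\big)=\langle w,f\rangle
\qquad\text{for all }f\in H^1(\Omega).
\end{equation}
\end{lemma}

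\begin{proof}
By density, \eqref{eq:weak} holds for all $f\in H^1(\Omega)$. Let
$g=4(\lambda-p)_+\rho$. Almost every $t\in(0,T)$ satisfies $p_t(1-\rho_t)=0$ and is
a Lebesgue point of $g$ and $\nabla p$, seen as maps with values in $L^2$. At
such a time, for all $f\in H^1(\Omega)$,
\[
\ell(f):=\frac{d}{ds}\Big|_{s=t}\int f\rho_s=\int(g_tf-\nabla p_t\cdot\nabla f).
\]
If $q\in H^1_{\rho_t}$, then $s\mapsto\int q\rho_s$ is maximal at $s=t$, so
$\ell(q)=0$. We use this for three choices of $q$.

For $q=(p_t)_-$ we get $\int g_tq+\int|\nabla q|^2=0$. Since $g_t\ge4\lambda$ on
$\{q>0\}$, it follows that $p_t\ge0$.

For $q=(p_t-\lambda)_+$ we get $\nabla q=0$. So replacing $p$ by
$\min\{p,\lambda\}$ changes neither $g$ nor $\nabla p$. We may thus assume that
$0\le p\le\lambda$, and then \eqref{eq:linear} holds for all $f\in H^1(\Omega)$.

For $q=\min\{f,p_t/\eps\}$, with $0\le f\in C_c^\infty(\R^d)$, we get
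\[
\ell(f)=\ell\big((f-p_t/\eps)_+\big)
\ge-\int_{\{0<p_t<\eps f\}}\nabla p_t\cdot\nabla f\longrightarrow0
\qquad(\eps\to0).
\]
Hence $\rho_t$ is nondecreasing in time.

Now fix any $s\le t$. Solving \eqref{eq:linear} with the integrating factor
$e^{-4\lambda t}$ gives \eqref{eq:w}, with
$w=\int_s^te^{4\lambda(t-r)}p_r\,dr\ge0$. Finally $w(1-\rho_t)=0$, because
$0\le p_r(1-\rho_t)\le p_r(1-\rho_r)=0$ for a.e.\ $r\le t$.
\end{proof}

\begin{proposition}[Uniqueness]\label{prop:uniqueness}
On an $H^1$-extension domain, two solutions of \eqref{eq:PDE} with the same
initial datum have the same density.
\end{proposition}

\begin{proof}
Write \eqref{eq:w} with $s=0$ for the two solutions, subtract, and take
$f=w^1-w^2$:
\[
\langle f,f\rangle=\int(w^1-w^2)(\rho_t^2-\rho_t^1)
=-\int w^1(1-\rho_t^2)-\int w^2(1-\rho_t^1)\le0 .
\]
So $w^1=w^2$, and \eqref{eq:w} gives $\rho_t^1=\rho_t^2$.
\end{proof}

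\subsection{Proof of the evolution variational inequality}

\begin{lemma}\label{lem:key}
Let $\Omega$ be convex, and let $\delta\le\rho,\mu\le1$ a.e.\ for some
$\delta\in(0,1)$. Then \eqref{eq:dual} has an optimal pair $(u,v)$ such that $u$
is Lipschitz and
\[
\langle1-u,w\rangle\ge0\qquad\text{for all }w\in H^1_\rho .
\]
\end{lemma}

\begin{proof}
Let $M=\delta^{-1/2}$. Since $M^{-2}\mu\le\rho$, the truncation of
Lemma \ref{lem:trunc}(i) does not increase $\int u\rho+\int v\mu$. The same holds
with the roles of $u$ and $v$ exchanged. After both truncations,
$1/M\le u\le M$. By Lemma \ref{lem:trunc}(ii) there is an optimal pair with
$u=v^*$, $1/M\le u\le M$ and $v\ge1/M$. By \eqref{eq:reg}, $u$ is Lipschitz and
semiconvex. Let $S$, $r$ and $\alpha$ be as in Lemma \ref{lem:map}, and put
$\kappa=\tan r/r$, with $\kappa=1$ if $r=0$. Note that $1\le\kappa\le\sec r$.

\smallskip
\emph{Step 1: $\Delta u\ge4(u-1)$ a.e.\ on $\{\rho=1\}$.} Here $\Delta u$ is the
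pointwise Laplacian of Theorem \ref{thm:alex}. Let $x\in\Omega$ be a point where
the expansions of that theorem hold, and a Lebesgue point of $\alpha\rho$ with
$\rho(x)=1$. The matrix $Q=D^2c(S(x)-x)$ has eigenvalues $2\sec^2r$ (once) and
$2\kappa$ ($d-1$ times). Since $\log u+c(S(x)-\cdot)$ has a local minimum at $x$,
the symmetric matrix
\[
A=D^2\log u(x)+Q
\]
is positive semidefinite. By \eqref{eq:S},
$S=\mathrm{id}+(\nabla c)^{-1}(\nabla\log u)$, so on its domain of definition
\[
S(x')=S(x)+Q^{-1}A\,(x'-x)+o(|x'-x|).
\]
Thus $S$ maps almost all of the ball $B_\eps(x)$ into an $o(\eps)$-neighborhood
$N_\eps$ of the ellipsoid $S(x)+Q^{-1}A\,B_\eps(0)$. From \eqref{eq:push} and
$\mu\le1$ we get
\[
\int_{B_\eps(x)}\alpha\rho\le\mu(N_\eps)\le|N_\eps|
\le\big(\det(Q^{-1}A)+o(1)\big)\,|B_\eps| .
\]
Letting $\eps\to0$ gives $\det A\ge u^2\sec^2r\,\det Q$ at $x$, and so
\[
(2/u)^2\det A\ge2^{d+2}\kappa^{d-1}\sec^4r\ge(2\kappa)^{d+2}.
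\]
Apply the arithmetic--geometric mean inequality to the $d$ eigenvalues of $A$
and two copies of $2/u$. It gives $\tr A+4/u\ge2(d+2)\kappa$. Since
$\Delta u/u=\Delta\log u+|\nabla\log u|^2$, we conclude that
\begin{align*}
\frac{\Delta u+4}{u}&=\tr A+\frac4u-\tr Q+4\tan^2r\\
&\ge2(d+2)\kappa-2\sec^2r-2(d-1)\kappa+4\tan^2r
=6\kappa-2+2\tan^2r\ge4 .
\end{align*}

\emph{Step 2: integration by parts.} As $\Omega$ is convex,
$h=\operatorname{dist}(\cdot,\partial\Omega)$ is concave on $X$. Hence
$\nabla h(x)\cdot(S(x)-x)\ge h(S(x))-h(x)\ge-h(x)$ a.e. By \eqref{eq:S},
$\nabla u=2u\kappa\,(S(x)-x)$ and $\kappa\le\sec r\le M$, so
$\nabla u\cdot\nabla h\ge-2M^2h$. The cutoff
$\chi_\eps=\min\{1,(h/\eps-1)_+\}$ therefore satisfies
\[
\nabla u\cdot\nabla\chi_\eps\ge-4M^2\,\mathbf 1_{\{h<2\eps\}} .
\]
Let $w\in H^1_\rho$. The function $\zeta=\chi_\eps w$ is nonnegative, has compact
support in $\Omega$, and vanishes a.e.\ on $\{\rho<1\}$. By \eqref{eq:alex} and Step 1,
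\[
-\int\chi_\eps\nabla u\cdot\nabla w
=-\int\nabla u\cdot\nabla\zeta+\int w\,\nabla u\cdot\nabla\chi_\eps
\ge4\int(u-1)\chi_\eps w-4M^2\int_{\{h<2\eps\}}w .
\]
Letting $\eps\to0$ gives $\langle1-u,w\rangle\ge0$.
\end{proof}

\begin{proposition}[EVI]\label{prop:EVI}
Let $\Omega$ be convex and let $(\rho,p)$ solve \eqref{eq:PDE}. Then
\begin{equation}\label{eq:closer}
\W(\rho_t,\mu)\le\W\big(e^{4\lambda(t-s)}\rho_s,\mu\big)
\qquad\text{for all }\mu\in K\text{ and }0\le s\le t\le T.
\end{equation}
Moreover, $t\mapsto\rho_t$ is Lipschitz for $\W$ and satisfies \eqref{eq:EVI}.
\end{proposition}

\begin{proof}
Let $a=e^{2\lambda(t-s)}$ and $\sigma=a^2\rho_s$, and take $w\in H^1_{\rho_t}$ from
Lemma \ref{lem:w}. For a density $\nu$ and $\delta\in(0,1)$, write
$\nu^\delta=(1-\delta)\nu+\delta$. Then $\delta\le\rho_t^\delta,\mu^\delta\le1$ and
$w\in H^1_{\rho_t^\delta}$. Let $(u,v)$ be the pair given by Lemma \ref{lem:key}
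for $\rho_t^\delta$ and $\mu^\delta$. By \eqref{eq:dual} and \eqref{eq:w},
\begin{align*}
\W^2(\sigma^\delta,\mu^\delta)&\ge\int(1-u)\sigma^\delta+\int(1-v)\mu^\delta\\
&=\W^2(\rho_t^\delta,\mu^\delta)+(1-\delta)\langle w,1-u\rangle
\ge\W^2(\rho_t^\delta,\mu^\delta).
\end{align*}
Letting $\delta\to0$ proves \eqref{eq:closer}.

The map $(u,v)\mapsto(u/a,av)$ is a bijection of $\A$. So \eqref{eq:dual} gives
\begin{equation}\label{eq:scaling}
\W^2(a^2\rho_s,\mu)=a\,\W^2(\rho_s,\mu)+(a-1)\big(a\,m(\rho_s)-m(\mu)\big).
\end{equation}
With $\mu=\rho_s$, \eqref{eq:closer} and \eqref{eq:scaling} yield
$\W(\rho_t,\rho_s)\le(a-1)|\Omega|^{1/2}$. Hence the curve is Lipschitz on
$[0,T]$, and so is $t\mapsto\W^2(\rho_t,\mu)$ for every $\mu\in K$. For general
$\mu\in K$ they yield
\[
\frac{\W^2(\rho_t,\mu)-\W^2(\rho_s,\mu)}{2(t-s)}
\le\frac{a-1}{2(t-s)}\Big(\W^2(\rho_s,\mu)+a\,m(\rho_s)-m(\mu)\Big).
\]
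As $t\downarrow s$, the right-hand side tends to
$\lambda\W^2(\rho_s,\mu)+G(\mu)-G(\rho_s)$. This proves \eqref{eq:EVI} at every
time of differentiability, and completes the proof of the Main Theorem.
\end{proof}

\appendix
\section{Appendix: two classical tools}

\begin{theorem}[Minimax theorem, \cite{Si}]\label{thm:minimax}
Let $K$ and $\A$ be nonempty convex subsets of topological vector spaces, with
$K$ compact. If $\Lambda:K\times\A\to\R$ is affine and continuous in each
variable separately, then $\min_K\sup_\A\Lambda=\sup_\A\min_K\Lambda$.
\end{theorem}

\begin{theorem}[Alexandrov's theorem, {\cite[Theorems 14.1 and 14.25]{Vi}}]\label{thm:alex}
Let $u+M|x|^2$ be convex on $\R^d$. At a.e.\ $x$, the function $u$ has a second
order Taylor expansion with a symmetric matrix $D^2u(x)$, and
\[
\nabla u(x')=\nabla u(x)+D^2u(x)(x'-x)+o(|x'-x|)
\]
as $x'\to x$ through points of differentiability. The distributional Laplacian
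of $u$ is the sum of the locally integrable function $\Delta u=\tr D^2u$ and a
nonnegative singular measure.
\end{theorem}

In particular,
\begin{equation}\label{eq:alex}
-\int\nabla u\cdot\nabla\zeta\ge\int\zeta\,\Delta u
\end{equation}
for every nonnegative $\zeta\in C_c^\infty(\Omega)$. Since $\Delta u\ge-2dM$,
mollification and Fatou's lemma extend \eqref{eq:alex} to every nonnegative
$\zeta\in H^1(\Omega)$ with compact support in $\Omega$.

\end{document}
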